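\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\apprsim}{\overset{.}{\sim}}
\newcommand{\wto}{\rightsquigarrow}

\title{A Short Proof of the Limit Theorem for\\ Rerandomized $2^K$ Factorial Experiments}
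\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rerandomized $2^K$ factorial experiment, the estimation error is asymptotically a Gaussian vector plus independent truncated Gaussian vectors. Li, Ding and Rubin proved this, and showed that the limit is central convex unimodal and more peaked than under complete randomization. We give a short proof under the same conditions, for all three of their balance criteria at once. The limit theorem follows from the central limit theorem for independent summands and two elementary identities, with no appeal to a central limit theorem for permutations or finite populations. Unimodality and peakedness each take a few lines from Pr\'ekopa's theorem on log-concave functions. Finally, one integration by parts shows that peakedness is monotone in the explained covariance matrices, which strengthens their monotonicity results.
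\end{abstract}

\section{Introduction}

Factorial experiments \citep{fisher1935,yates1937} study several treatment factors together. The completely randomized factorial experiment (CRFE) can leave covariates unbalanced by chance, and rerandomization guards against this by rejecting assignments with a large Mahalanobis distance \citep{morgan2012,branson2016}. Building on the treatment-control case \citep{ldr2018}, \citet{ldr2020}, henceforth LDR, obtained the joint asymptotic distribution of the factorial effect estimators under rerandomization. This is their Theorem 2, extended to tiers in their Theorems 7 and A1. They then proved that the limit is unimodal and more peaked than under the CRFE. Our numbering of their results refers to arXiv:1812.10911.

LDR's proof of the limit theorem imports the covariance formula and finite population central limit theorem of \citet{liding2017}, and a conditional convergence argument from \citet{ldr2018}. It identifies the limit through a formula involving the inverse of a design matrix, a calculation with Kronecker products, and a factorization lemma. The later treatments that we know rest on the same foundation. \citet{zhaoding2023} study multi-armed experiments in the asymptotic framework of \citet{liding2017}, and \citet{handeng2026} start from the theorems of \citet{liding2017} and LDR's projection formula. Peakedness can be deduced quickly from the Gaussian correlation inequality \citep{royen2014}, as in \citet{zhaoding2024}, but that inequality is much deeper than the problem requires.

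We keep the natural plan of finding a joint Gaussian limit and conditioning on balance, and we shorten each step. First, a single second moment identity for exchangeable variables gives both the covariance formula and the reduction to independent assignment. Second, the part of the estimator explained by the covariates is, for every assignment, an exact linear function of the covariate imbalance. So there is no projection to compute. Third, a truncated Gaussian vector is a radial contraction of a Gaussian vector, and log-concavity turns this into peakedness. Table \ref{tab:compare} lists what these observations replace. Apart from calculus and the basic rules of weak convergence, we quote only two classical results, stated in Section \ref{sec:tools}. The limit theorem needs only the first of them.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs}\label{tab:compare}
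\begin{tabular}{lll}
\toprule
Step & LDR & This paper\\
\midrule
Covariance, Gaussian limit & \citet[Theorems 3, 5]{liding2017} & identity \eqref{eq:exch}, Fact \ref{fact:clt}\\
Explained and residual parts & Lemma A2, Theorem 1 & identity \eqref{eq:recover}\\
Conditioning on balance & Lemma A10 & one fixed continuity set\\
Choice of square root & Lemmas A3, A9 & equation \eqref{eq:root}\\
Unimodality, peakedness & Lemmas A4--A8, A11--A13 & Lemma \ref{lem:lc}, from Fact \ref{fact:prekopa}\\
Monotonicity & Lemmas A14--A19 & Lemmas \ref{lem:stein}, \ref{lem:move}\\
\bottomrule
\end{tabular}
\end{table}

Several of the ideas are borrowed. Coupling with independent draws is due to \citet{hajek1960,hajek1961}, and \citet{wangli2022} and \citet{tian2026} use it in work on covariate balance. The two-arm form of our exact decomposition is familiar from regression adjustment \citep{liding2017,shili2024}; see \citet{zhaoding2023} for adjustment with many arms. Conditioning on a continuity set is standard \citep[e.g.,][]{yuan2026}. Monotonicity along rays goes back to \citet{anderson1955}, and LDR's Lemma A13 also compares radii. Our monotonicity proof joins Gaussian interpolation \citep{slepian1962,stein1981} to the method of \citet{fjp1972}, who combined the divergence theorem with a second derivative test; see also \citet{dasgupta1972}.

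Section \ref{sec:notation} sets up the problem, and Section \ref{sec:crfe} treats the CRFE. Section \ref{sec:rerand} states the limit theorem and the properties of the limit. Section \ref{sec:mono} gives the monotonicity result, on which nothing earlier depends. Section \ref{sec:ext} comments on scope. The appendices give all proofs in full.

\section{Notation for a $2^K$ factorial experiment}\label{sec:notation}

\subsection{Potential outcomes, covariates and estimators}

We use the framework of \citet{dasgupta2015}. There are $n$ units, $Q=2^K$ treatment combinations or arms, and $F=Q-1$ factorial effects. Unit $i$ has fixed potential outcomes $Y_i(1),\ldots,Y_i(Q)$, with population means $\bar Y(q)$, and fixed covariates $x_i\in\R^L$. Let $b_q\in\{-1,1\}^F$ list the signs with which arm $q$ enters the $F$ effects. The square matrix with rows $Q^{-1/2}(1,b_q')$ is orthogonal, so
\begin{equation}\label{eq:b}
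\sum_q b_q=0,\qquad \sum_q b_qb_q'=QI_F,\qquad b_q'b_k=Q\delta_{qk}-1,
\end{equation}
where $\delta_{qk}=1\{q=k\}$.

Under the CRFE, the assignment $Z=(Z_1,\ldots,Z_n)$ is uniform over those that put $n_q$ units in arm $q$ for every $q$. Let $\hat Y(q)$ and $\hat x(q)$ be the means of $Y_i(q)$ and $x_i$ over the units in arm $q$. The average factorial effects, their estimator and the covariate imbalance are
\[
\tau=\frac2Q\sum_q b_q\bar Y(q),\qquad
\hat\tau=\frac2Q\sum_q b_q\hat Y(q),\qquad
\hat\tau_x=\frac2Q\sum_q b_q\otimes\hat x(q).
\]
Shifting the covariates does not change $\hat\tau_x$, so we take $\sum_i x_i=0$. Finite population covariances have divisor $n-1$. We write $S_{qk}$ for that of $Y(q)$ and $Y(k)$, $S_{q,x}$ for that of $Y(q)$ and $x$, and $S_{xx}$ for that of $x$.

\subsection{Further notation and two classical results}\label{sec:tools}

We write $B\le\tilde B$ if $\tilde B-B$ is positive semi-definite, and $\wto$ for weak convergence. The symbol $\apprsim$ means that both sides, multiplied by $\sqrt n$, converge weakly to a common limit. For $B\ge0$ of rank at most $p$, $B^{1/2}_p$ is any matrix $A$ with $p$ columns and $AA'=B$.

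For $a>0$, let $\zeta_{p,a}$ have the law of $D\sim\N(0,I_p)$ given $\|D\|^2\le a$, and let $\eta_{p,a}$ be its first coordinate. This law is rotation invariant, so
\begin{equation}\label{eq:root}
t'A\zeta_{p,a}\sim (t'AA't)^{1/2}\,\eta_{p,a}\qquad\text{for every vector }t.
\end{equation}
By the Cram\'er--Wold device, the law of $B_p^{1/2}\zeta_{p,a}$ does not depend on the choice of root.

\begin{fact}[Lindeberg--Feller; see \citealp{vdv1998}, Proposition 2.27]\label{fact:clt}
For each $n$, let $X_{n1},\ldots,X_{nn}$ be independent random vectors in $\R^d$ with $\|X_{ni}\|\le c_n$, where $c_n\to0$. If their sum has mean zero and its covariance tends to $\Sigma$, possibly singular, then the sum converges weakly to $\N(0,\Sigma)$.
\end{fact}

\begin{fact}[\citealp{prekopa1973}]\label{fact:prekopa}
If $f(x,w)\ge0$ is log-concave on $\R^m\times\R^d$ and integrable in $w$ for each $x$, then $x\mapsto\int f(x,w)\,dw$ is log-concave.
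\end{fact}

\section{$2^K$ completely randomized factorial experiments}\label{sec:crfe}

\subsection{Asymptotic sampling distribution under the CRFE}

We work along a sequence of finite populations with $K$ and $L$ fixed, under LDR's regularity condition.

\begin{condition}\label{cond:fp}
As $n\to\infty$, for all $q$ and $k$: (i) $n_q/n$ tends to a positive limit; (ii) $S_{qk}$, $S_{q,x}$ and $S_{xx}$ converge, with $S_{xx}$ and its limit invertible; (iii) $\max_i|Y_i(q)-\bar Y(q)|^2=o(n)$ and $\max_i\|x_i\|^2=o(n)$.
\end{condition}

All our statistics are sums of arm means. Let $y_i(q)\in\R^d$ be fixed vectors with $\sum_iy_i(q)=0$ for each $q$, and put
\[
T=\sum_q\frac1{n_q}\sum_i1\{Z_i=q\}\,y_i(q),\qquad
S^y_{qk}=\frac1{n-1}\sum_iy_i(q)y_i(k)'.
\]

\begin{proposition}\label{prop:clt}
Under the CRFE, $\E T=0$ and
\begin{equation}\label{eq:cov}
\Cov(T)=\sum_qn_q^{-1}S^y_{qq}-n^{-1}\sum_{q,k}S^y_{qk}.
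\end{equation}
If the $n_q/n$ have positive limits, the $S^y_{qk}$ converge and $\max_{i,q}\|y_i(q)\|^2=o(n)$, then $T\apprsim\N\{0,\Cov(T)\}$.
\end{proposition}

Proposition \ref{prop:clt} is known \citep{liding2017}. Since it holds the probabilistic content of the limit theorem, we prove it in Appendix \ref{app:crfe}. Gaussianity holds because reassigning about $\sqrt n$ units turns an independent assignment into a CRFE.

\subsection{Linear projections}

Let $\beta_q=S_{q,x}S_{xx}^{-1}$, and split each potential outcome into its least squares fit and residual:
\[
Y_i^\parallel(q)=\bar Y(q)+\beta_qx_i,\qquad Y_i^\perp(q)=Y_i(q)-Y_i^\parallel(q).
\]
For $\star\in\{\parallel,\perp\}$, let $S^\star_{qq}$ be the finite population variance of $Y_i^\star(q)$, and $S^\star_{\tau\tau}$ the finite population covariance of $\tau_i^\star=(2/Q)\sum_qb_qY_i^\star(q)$. Define
\[
V^\star_{\tau\tau}=\frac4{Q^2}\sum_q\frac{S^\star_{qq}}{n_q}\,b_qb_q'-\frac{S^\star_{\tau\tau}}n,\qquad
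\Sigma_b=\frac4{Q^2}\sum_q\frac{b_qb_q'}{n_q},\qquad V_{xx}=\Sigma_b\otimes S_{xx}.
\]
Let $\hat\tau^\perp$ be $\hat\tau$ computed from the residuals $Y_i^\perp(q)$, and put
\[
\bar b=\sum_k\frac{n_k}nb_k,\qquad \Lambda=\frac1Q\sum_q\{b_q(b_q-\bar b)'\}\otimes\beta_q .
\]
Under Condition \ref{cond:fp}, $\Lambda$ and $nV^\star_{\tau\tau}$ converge. By \eqref{eq:b}, $n\Sigma_b$ and $nV_{xx}$ have positive definite limits.

\begin{proposition}\label{prop:split}
For every assignment,
\begin{equation}\label{eq:split}
\hat\tau-\tau=\hat\tau^\perp+\Lambda\hat\tau_x .
\end{equation}
Under the CRFE, $(\hat\tau^\perp,\hat\tau_x)$ has mean zero and covariance $\diag(V^\perp_{\tau\tau},V_{xx})$, and $\Cov(\Lambda\hat\tau_x)=V^\parallel_{\tau\tau}$. If Condition \ref{cond:fp} holds, then $(\hat\tau^\perp,\hat\tau_x)\apprsim\N\{0,\diag(V^\perp_{\tau\tau},V_{xx})\}$.
\end{proposition}

Proposition \ref{prop:split} holds because the contrasts $\hat\tau_x$ and the known overall mean determine every $\hat x(q)$; see Appendix \ref{app:crfe}. In particular, $\hat\tau-\tau\apprsim\N(0,V^\perp_{\tau\tau}+V^\parallel_{\tau\tau})$ under the CRFE.

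\section{Rerandomization using Mahalanobis distances}\label{sec:rerand}

\subsection{Balance criteria with and without tiers}

Fix dimensions $p_1,\ldots,p_H$ with sum $LF$, and positive thresholds $a_1,\ldots,a_H$. For a nonrandom square matrix $\Omega$, divide $\hat\theta=\Omega\hat\tau_x$ into tiers $\hat\theta[1],\ldots,\hat\theta[H]$ of these dimensions.

\begin{condition}\label{cond:tier}
The tiers are mutually uncorrelated under the CRFE, and $\Omega$ is invertible and converges to an invertible limit.
\end{condition}

With $W_h=\Cov(\hat\theta[h])$, rerandomization conditions the CRFE on the event
\[
\M=\bigl\{\hat\theta[h]'W_h^{-1}\hat\theta[h]\le a_h\text{ for }1\le h\le H\bigr\}.
\]
For LDR's three criteria, Condition \ref{cond:tier} is not an extra assumption.

\begin{example}
Their criterion ReFM, namely $\hat\tau_x'V_{xx}^{-1}\hat\tau_x\le a$, has $H=1$ and $\Omega=I_{LF}$.
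\end{example}

\begin{example}
Order the effects and the covariates by tier. Let $\Omega_b$ and $\Omega_x$ be the unit lower triangular block Gram--Schmidt matrices that make $\Omega_b\Sigma_b\Omega_b'$ and $\Omega_xS_{xx}\Omega_x'$ block diagonal. They have determinant one and are continuous functions of $n\Sigma_b$ and $S_{xx}$, so they have invertible limits under Condition \ref{cond:fp}. The vector $(\Omega_b\otimes\Omega_x)\hat\tau_x$ has covariance $(\Omega_b\Sigma_b\Omega_b')\otimes(\Omega_xS_{xx}\Omega_x')$. It thus consists of uncorrelated pieces, one for each pair of an effect tier and a covariate tier. The criterion $\text{ReFMT}_{\text{CF}}$ collects these pieces into fixed groups and bounds the sum of the Mahalanobis distances in each group, which is the Mahalanobis distance of the group. So $\Omega$ is a fixed row permutation of $\Omega_b\otimes\Omega_x$. The criterion $\text{ReFMT}_{\text{F}}$ is the case of one covariate tier and one piece per group.
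\end{example}

\subsection{Asymptotic sampling distribution of $\hat\tau$}

The covariance of $\hat\tau$ explained by tier $h$ under the CRFE is
\[
W^\parallel_{\tau\tau}[h]=\Cov(\hat\tau,\hat\theta[h])\,W_h^{-1}\Cov(\hat\theta[h],\hat\tau).
\]
The following is the main theorem. It contains LDR's Theorems 2, 7 and A1.

\begin{theorem}\label{thm:limit}
Under Conditions \ref{cond:fp} and \ref{cond:tier}, $P(\M)\to\prod_hP(\chi^2_{p_h}\le a_h)>0$ and
\begin{equation}\label{eq:limit}
\hat\tau-\tau\mid\M\ \apprsim\ (V^\perp_{\tau\tau})^{1/2}\varepsilon+\sum_{h=1}^H\bigl(W^\parallel_{\tau\tau}[h]\bigr)^{1/2}_{p_h}\zeta_{p_h,a_h},
\end{equation}
where $\varepsilon\sim\N(0,I_F)$ and the $H+1$ summands are independent. Moreover, $\sum_hW^\parallel_{\tau\tau}[h]=V^\parallel_{\tau\tau}$. In particular, under ReFM and Condition \ref{cond:fp},
\[
\hat\tau-\tau\mid\M\ \apprsim\ (V^\perp_{\tau\tau})^{1/2}\varepsilon+(V^\parallel_{\tau\tau})^{1/2}_{LF}\,\zeta_{LF,a}.
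\]
\end{theorem}

Theorem \ref{thm:limit} comes from \eqref{eq:split}: the first term is asymptotically independent of $\hat\tau_x$, and $\M$ restricts only $\hat\tau_x$. Appendix \ref{app:limit} gives the details. The matrices in \eqref{eq:limit} and their scaled limits may be singular.

\subsection{Unimodality, sampling covariance and peakedness}

We recall two notions, due to \citet{dj1976} and \citet{sherman1955}. A set $\K$ is symmetric if $\K=-\K$, and a convex body is a compact convex set with nonempty interior.

\begin{definition}
The central convex unimodal distributions form the smallest class that contains the uniform distributions on symmetric convex bodies and is closed under finite mixtures and weak limits.
\end{definition}

\begin{definition}\label{def:peak}
A symmetric random vector $\phi$ is more peaked than another one $\psi$, written $\phi\succ\psi$, if $P(\phi\in\K)\ge P(\psi\in\K)$ for all symmetric convex $\K$.
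\end{definition}

Call a tuple $B=(B_0,\ldots,B_H)$ of positive semi-definite $m\times m$ matrices \emph{admissible} if $B_h$ has rank at most $p_h$ for $h\ge1$. With $\varepsilon\sim\N(0,I_m)$ and independent summands, put
\[
\phi(B)=B_0^{1/2}\varepsilon+\sum_{h=1}^H(B_h)^{1/2}_{p_h}\zeta_{p_h,a_h}.
\]
The limit of $\sqrt n(\hat\tau-\tau)$ under rerandomization is $\phi(B)$ with $B_0=\lim nV^\perp_{\tau\tau}$ and $B_h=\lim nW^\parallel_{\tau\tau}[h]$. Its limit under the CRFE is $\N(0,\sum_{h=0}^HB_h)$. Let $v_{p,a}=P(\chi^2_{p+2}\le a)/P(\chi^2_p\le a)\le1$.

\begin{theorem}\label{thm:shape}
For every admissible $B$, the vector $\phi(B)$
\begin{itemize}
\item[(i)] is more peaked than $\N(0,\sum_{h=0}^HB_h)$;
\item[(ii)] is central convex unimodal;
\item[(iii)] has mean zero and covariance $B_0+\sum_{h=1}^Hv_{p_h,a_h}B_h$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:shape} is proved in Appendix \ref{app:shape}. With Theorem \ref{thm:limit}, it gives LDR's results on peakedness (Theorems 4, 9 and A3), unimodality (Proposition 2) and covariance reduction (Theorems 3, 8 and A2).

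\section{Monotonicity in the explained covariances}\label{sec:mono}

Rerandomization should help more when the covariates explain more. LDR proved this for one family of ellipsoids, assuming that the standardized explained covariances of the tiers can be diagonalized together. The comparison holds for all symmetric convex sets, and needs no diagonalization.

\begin{theorem}\label{thm:mono}
Let $B$ and $\tilde B$ be admissible. If $B_h\ge\tilde B_h$ for $1\le h\le H$ and $\sum_{h=0}^HB_h\le\sum_{h=0}^H\tilde B_h$, then $\phi(B)\succ\phi(\tilde B)$.
\end{theorem}

The proof, in Appendix \ref{app:mono}, moves covariance continuously from a truncated term to the Gaussian term. LDR's Theorems 5, 10 and A4 are the following special case.

\begin{corollary}\label{cor:mono}
Let $B$ be admissible with $V=\sum_{h=0}^HB_h$ invertible. Suppose that one orthogonal matrix $\Gamma$ makes $\Pi_h=\Gamma'V^{-1/2}B_hV^{-1/2}\Gamma$ diagonal for all $h\ge1$, which is automatic if $H=1$ or $m=1$. Then the quantiles of $\phi(B)'V^{-1}\phi(B)$ depend only on the $p_h$, $a_h$ and $\Pi_h$, and are nonincreasing in each diagonal entry of each $\Pi_h$.
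\end{corollary}

\section{Extensions}\label{sec:ext}

The factorial structure enters only through \eqref{eq:b}. The proofs therefore apply to any number of arms, with a complete set of orthogonal contrasts. We have not revisited LDR's covariance estimators and confidence sets. The comparison that makes those sets conservative, that enlarging $B_0$ reduces peakedness, is the case of Theorem \ref{thm:mono} with $\tilde B_h=B_h$ for $h\ge1$.

\newpage
\begin{center}\Large\bf Appendices\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}

Appendices \ref{app:crfe} and \ref{app:limit} form the whole proof of Theorem \ref{thm:limit}. Appendix \ref{app:shape} proves Theorem \ref{thm:shape}. Appendix \ref{app:mono} proves Theorem \ref{thm:mono} and Corollary \ref{cor:mono}.

\section{Sampling properties under the CRFE}\label{app:crfe}

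\begin{proof}[Proof of Proposition \ref{prop:clt}]
Centering gives $\E T=0$ and $\sum_{i\ne j}y_i(q)y_j(k)'=-\sum_iy_i(q)y_i(k)'$. Hence, for any exchangeable sequence of bounded pairs $(u_i,w_i)$,
\begin{equation}\label{eq:exch}
\E\Bigl[\Bigl\{\sum_iu_iy_i(q)\Bigr\}\Bigl\{\sum_jw_jy_j(k)\Bigr\}'\Bigr]=(n-1)\,\E\{u_1(w_1-w_2)\}\,S^y_{qk}.
\end{equation}
For $u_i=1\{Z_i=q\}$ and $w_i=1\{Z_i=k\}$, the coefficient of $S^y_{qk}$ is
\[
\frac{(n-1)n_q\delta_{qk}}n-\frac{n_q(n_k-\delta_{qk})}n=n_q\delta_{qk}-\frac{n_qn_k}n.
\]
Dividing by $n_qn_k$ and summing over $q$ and $k$ gives \eqref{eq:cov}.

Now draw $Z_1^*,\ldots,Z_n^*$ independently with $P(Z_i^*=q)=n_q/n$, and let $N_q$ be the size of arm $q$. Obtain $Z$ from $Z^*$ by moving the surplus units of overfull arms to underfull arms, by any fixed rule. Then shuffle both sequences by the same independent uniform permutation. The law of $Z^*$ is unchanged, and $Z$ is a CRFE. For each $q$, the variables $u_i=1\{Z_i=q\}-1\{Z_i^*=q\}$ are exchangeable with $\sum_iu_i^2=|N_q-n_q|$. Therefore
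\[
\E\{u_1(u_1-u_2)\}\le2\,\E u_1^2\le 2n^{-1}\Var(N_q)^{1/2}\le2n^{-1/2},
\]
and \eqref{eq:exch} with $w_i=u_i$ and $k=q$ yields
\[
n\,\E\Bigl\|n_q^{-1}\sum_iu_iy_i(q)\Bigr\|^2\le2n^{-1/2}(n/n_q)^2\tr S^y_{qq}\to0 .
\]
Thus $\sqrt n(T-T^*)\to0$ in $L^2$, where $T^*=\sum_iy_i(Z_i^*)/n_{Z_i^*}$. In particular, $n\Cov(T^*)$ has the same limit as $n\Cov(T)$. The sum $\sqrt nT^*$ has mean zero and independent terms of norm at most $\max_{i,q}\sqrt n\|y_i(q)\|/n_q\to0$, so Fact \ref{fact:clt} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
By \eqref{eq:b}, $(b_q-\bar b)'b_k=Q(\delta_{qk}-n_k/n)$. Since $\sum_kn_k\hat x(k)=\sum_ix_i=0$,
\begin{equation}\label{eq:recover}
\{(b_q-\bar b)'\otimes I_L\}\,\hat\tau_x=2\sum_k(\delta_{qk}-n_k/n)\,\hat x(k)=2\hat x(q).
\end{equation}
Hence $\hat\tau-\tau-\hat\tau^\perp=(2/Q)\sum_qb_q\beta_q\hat x(q)=\Lambda\hat\tau_x$, which is \eqref{eq:split}. This vector is the statistic $T$ for $y_i(q)=(2/Q)b_q\beta_qx_i$, and for this choice \eqref{eq:cov} is the definition of $V^\parallel_{\tau\tau}$.

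Likewise, $(\hat\tau^\perp,\hat\tau_x)$ is the statistic $T$ for
\[
y_i(q)=\frac2Q\begin{pmatrix}b_qY_i^\perp(q)\\ b_q\otimes x_i\end{pmatrix},
\qquad\text{with}\qquad
\sum_qy_i(q)=\begin{pmatrix}\tau_i^\perp\\0\end{pmatrix}.
\]
Every $S^y_{qk}$ is block diagonal because $\sum_iY_i^\perp(q)x_i=0$, and \eqref{eq:cov} equals $\diag(V^\perp_{\tau\tau},V_{xx})$. Finally, $y_i(q)$ is a linear function of $(Y_i(q)-\bar Y(q),x_i)$ whose coefficients converge under Condition \ref{cond:fp}. So that condition implies the hypotheses for the Gaussian limit in Proposition \ref{prop:clt}.
\end{proof}

\section{Asymptotic sampling distribution of $\hat\tau$}\label{app:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Stack the standardized tiers $D_{nh}=W_h^{-1/2}\hat\theta[h]$ into a vector $D_n$. Then $\Cov(D_n)=I_{LF}$, and $\M=\{D_n\in\mathcal C\}$, where $\mathcal C$ is the fixed product of centered balls of radii $\sqrt{a_h}$. Also $D_n=R_n\sqrt n\,\hat\tau_x$, where $R_n=\diag\{(nW_h)^{-1/2}\}\,\Omega$ has an invertible limit. Put $G_n=\sqrt n\,\hat\tau^\perp$ and $A_n=\Lambda R_n^{-1}$, and let $A=\lim A_n$. By Proposition \ref{prop:split},
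\[
\sqrt n(\hat\tau-\tau)=G_n+A_nD_n,\qquad (G_n,D_n)\wto(G,D),
\]
where $G\sim\N(0,\lim nV^\perp_{\tau\tau})$ and $D\sim\N(0,I_{LF})$ are independent. The boundary of $\mathcal C$ has Lebesgue measure zero. So for bounded continuous $f$,
\[
\E\bigl[f(G_n+A_nD_n)1\{D_n\in\mathcal C\}\bigr]\to\E\bigl[f(G+AD)1\{D\in\mathcal C\}\bigr].
\]
The case $f=1$ gives the limit of $P(\M)$. Dividing by it, we obtain
\begin{equation}\label{eq:conditioned}
\sqrt n(\hat\tau-\tau)\mid\M\ \wto\ G+\sum_hA_h\zeta_{p_h,a_h},
\end{equation}
with independent summands, where $A_1,\ldots,A_H$ are the column blocks of $A$.

Since $G_n$ and $D_n$ are uncorrelated, the blocks of $A_n$ are $A_{nh}=\Cov(\sqrt n\,\hat\tau,D_{nh})$. Hence $A_{nh}A_{nh}'=nW^\parallel_{\tau\tau}[h]$, and these matrices sum to $\Cov(A_nD_n)=nV^\parallel_{\tau\tau}$. By \eqref{eq:root}, $\sqrt n$ times the right side of \eqref{eq:limit} has the law of $(nV^\perp_{\tau\tau})^{1/2}\varepsilon+\sum_hA_{nh}\zeta_{p_h,a_h}$. This also converges to the limit in \eqref{eq:conditioned}.
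\end{proof}

\section{Peakedness, unimodality and covariance of the limit}\label{app:shape}

In Definition \ref{def:peak} it suffices to consider compact $\K$. Indeed, probability measures on $\R^m$ are inner regular, and for compact $C\subset\K$ the convex hull of $C\cup(-C)$ is a compact symmetric subset of $\K$.

Let $\mathcal L$ be the class of random vectors $Aw$, where $A$ is any matrix and $w$ has an even log-concave density. It is closed under linear maps and independent sums. It contains the centered Gaussian vectors, $\zeta_{p,a}$, and the uniform vector on a centered ball. In particular, $\phi(B)\in\mathcal L$.

\begin{lemma}\label{lem:lc}
If $X\in\mathcal L$ and $f$ is bounded, even and log-concave, then so is $g(x)=\E f(x+X)$. Moreover, $g(\rho x)\ge g(x)$ for $0\le\rho\le1$.
\end{lemma}

\begin{proof}
Write $X=Aw$, where $w$ has even log-concave density $\psi$. The function $f(x+Aw)\psi(w)$ is even and log-concave in $(x,w)$, so Fact \ref{fact:prekopa} gives the first claim. The second holds because $\rho x$ is a convex combination of $x$ and $-x$.
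\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(i) The length and direction of $D\sim\N(0,I_p)$ are independent. Conditioning on $\|D\|^2\le a$ affects only the length, and makes it stochastically smaller. Coupling the two lengths by their quantiles gives $\zeta_{p,a}\sim\rho D$ with a random $\rho\in[0,1]$. Let $X\in\mathcal L$ be independent of these vectors, and put $g(x)=P(x+X\in\K)$. By Lemma \ref{lem:lc},
\[
P(X+A\zeta_{p,a}\in\K)=\E g(\rho AD)\ge\E g(AD)=P(X+AD\in\K).
\]
Use this to replace the truncated vectors in $\phi(B)$ by Gaussian ones, one at a time, with $X$ the sum of the other terms. The result is $\N(0,\sum_{h=0}^HB_h)$.

(ii) Let $g$ be the density of $\phi(B)$ plus an independent $\N(0,\delta I_m)$ vector. It is continuous and vanishes at infinity, and it is even and log-concave by Lemma \ref{lem:lc}. So the sets in the finite sum
\[
g_k=k^{-1}\lfloor kg\rfloor=k^{-1}\sum_{j\ge1}1\{g\ge j/k\}
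\]
are symmetric convex bodies or null sets. After normalization, $g_k$ is therefore a finite mixture of uniform densities on symmetric convex bodies. By dominated convergence, $g_k\to g$ in $L^1$. Let $k\to\infty$ and then $\delta\to0$.

(iii) By rotation invariance, $\zeta_{p,a}$ has mean zero and covariance $p^{-1}\E(\chi^2_p\mid\chi^2_p\le a)I_p$. As in \citet{morgan2012}, this equals $v_{p,a}I_p$, because $t/p$ times the $\chi^2_p$ density at $t$ is the $\chi^2_{p+2}$ density.
\end{proof}

\section{Monotonicity of peakedness}\label{app:mono}

In the next two lemmas, $\zeta=\zeta_{p,a}$, the vector $U$ is uniform on the ball $\{\|z\|^2\le a\}\subset\R^p$, and $\xi\sim\N(0,I_m)$ is independent of both.

\begin{lemma}\label{lem:stein}
There is a constant $c>0$ such that, for every smooth $g:\R^p\to\R^p$,
\[
\E\{\zeta'g(\zeta)\}=\E\dv g(\zeta)-c\,\E\dv g(U).
\]
\end{lemma}

\begin{proof}
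On the ball, the density $\psi$ of $\zeta$ satisfies $\nabla\psi(z)=-z\psi(z)$, and it takes a constant value $\psi_0>0$ on the boundary. By the divergence theorem,
\[
\dv\{(\psi-\psi_0)g\}=-\psi\,z'g+(\psi-\psi_0)\dv g
\]
integrates to zero over the ball. Take $c$ to be $\psi_0$ times the volume of the ball.
\end{proof}

\begin{lemma}\label{lem:move}
Let $f$ be bounded, even, log-concave and smooth on $\R^m$, with bounded derivatives of all orders. If $A\in\R^{m\times p}$ and $0\le\Delta\le AA'$, then
\[
\E f(A\zeta)\ge\E f\bigl\{\Delta^{1/2}\xi+(AA'-\Delta)^{1/2}_p\zeta\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $J=A^+\Delta(A^+)'$, where $A^+$ is the Moore--Penrose inverse. Then $0\le J\le A^+A\le I_p$. Also $AJA'=\Delta$, since the range of $\Delta$ lies in that of $A$. For $0\le t\le1$, put
\[
A_t=A(I_p-tJ)^{1/2},\qquad X_t=\sqrt t\,\Delta^{1/2}\xi+A_t\zeta .
\]
The two sides of the claim are the values at $t=0$ and $t=1$ of the continuous function $\E f(X_t)$. For $0<t<1$, the derivative $\dot A_t$ satisfies $A_t\dot A_t'=-\Delta/2$, and
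\[
\frac d{dt}\E f(X_t)=\frac1{2\sqrt t}\E\{\xi'\Delta^{1/2}\nabla f(X_t)\}+\E\{\zeta'\dot A_t'\nabla f(X_t)\}.
\]
By Gaussian integration by parts, the first term is $\frac12\E\tr\{\Delta\nabla^2f(X_t)\}$. For the second, condition on $\xi$ and apply Lemma \ref{lem:stein} to $g(z)=\dot A_t'\nabla f(\sqrt t\,\Delta^{1/2}\xi+A_tz)$, whose divergence is $-\frac12\tr(\Delta\nabla^2f)$. The terms involving $X_t$ cancel, leaving
\[
\frac d{dt}\E f(X_t)=\frac c2\tr\{\Delta\nabla^2f_t(0)\},\qquad
f_t(x)=\E f\bigl(x+\sqrt t\,\Delta^{1/2}\xi+A_tU\bigr).
\]
By Lemma \ref{lem:lc}, $f_t$ is largest at zero. So $\nabla^2f_t(0)\le0$, and the derivative is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\K$ be compact, symmetric and convex, let $\K_\delta$ be its closed $\sqrt\delta$-neighborhood, and put $g_\delta(x)=P(x+\delta\xi\in\K_\delta)$. Then $g_\delta\to1_\K$ pointwise as $\delta\to0$. By Lemma \ref{lem:lc} and Gaussian smoothing, $f(x)=\E g_\delta(x+X)$ meets the hypotheses of Lemma \ref{lem:move} for every $X\in\mathcal L$.

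Start from $\phi(B)$. For $h=1,\ldots,H$ in turn, apply Lemma \ref{lem:move} to the $h$th truncated term, with $\Delta=B_h-\tilde B_h$ and $X$ the sum of the other terms. Each step replaces $B_h$ by $\tilde B_h$, adds $\Delta$ to the Gaussian covariance, and does not increase the expectation of $g_\delta$. At the end, the Gaussian covariance is $B_0+\sum_{h\ge1}(B_h-\tilde B_h)\le\tilde B_0$. Add an independent Gaussian vector to make up the difference. This does not increase the expectation either, by Lemma \ref{lem:lc} with $\rho=0$. Thus $\E g_\delta\{\phi(B)\}\ge\E g_\delta\{\phi(\tilde B)\}$, and dominated convergence as $\delta\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
By \eqref{eq:root}, $\Gamma'V^{-1/2}\phi(B)\sim\phi(I_m-\sum_h\Pi_h,\Pi_1,\ldots,\Pi_H)$. The squared length of the left side is $\phi(B)'V^{-1}\phi(B)$. Apply Theorem \ref{thm:mono} to tuples of the form on the right, with $\K$ a centered ball.
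\end{proof}

\end{document}
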